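\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\Sph}{P_{L^+G}(\Gr,\Fp)^{\mathrm{ss}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

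\title{Central perverse $\mathbb{F}_p$-sheaves via Artin vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. We give a short topological proof of Cass's theorem on central perverse $\Fp$-sheaves on the affine flag variety of $G$. The proof rests on the $t$-exactness of compactly supported pushforward along affine morphisms, which we apply to contracting slices in a Beilinson--Drinfeld Grassmannian. It needs no information about the singularities or the special fibers of local models, and it imposes no condition on $p$ or on the derived group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Gaitsgory \cite{Gai} obtained central $\ell$-adic perverse sheaves on the affine flag variety by degenerating perverse sheaves on the affine Grassmannian. Cass \cite{CassCentral} found a counterpart for $\Fp$-sheaves in characteristic $p$, and used it to describe the center of the Iwahori mod $p$ Hecke algebra. His central sheaves are shifted constant sheaves on unions of Schubert varieties.

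Cass's proof goes through commutative algebra. Starting from Zhu's coherence theorem and Frobenius splittings \cite{Zhu}, he extends the splittings to further Schubert varieties in a Beilinson--Drinfeld Grassmannian. He then proves that several families over a curve are strongly $F$-regular, and computes direct images between them by means of a theorem of Kov\'acs \cite{Kov}. The conclusion, however, concerns only \'etale sheaves. In this paper we replace all of these steps by one vanishing statement in \'etale cohomology.

\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G\supset B\supset T$ be a connected reductive $k$-group, a Borel subgroup and a maximal torus. We write $I\subset L^+G$ for the Iwahori group attached to $B$, and $\pi\colon \Fl=LG/I\to \Gr=LG/L^+G$ for the projection. The Schubert varieties $\Fl_w$ are indexed by $\tW=X_*(T)\rtimes W$, and the varieties $\Gr_{\leq\mu}$ by dominant cocharacters $\mu$. With $t_\nu\in\tW$ the translation by $\nu$, the admissible locus is
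$$\cA(\mu)=\bigcup_{\nu\in W\mu}\Fl_{t_\nu}.$$
The spaces $\Gr_{\leq\mu}$ and $\cA(\mu)$ have the same dimension $d_\mu$, which equals $\ell(t_\nu)$ for every $\nu\in W\mu$. Let $\IC_\mu$ and $\cZ_{\cA(\mu)}$ be the complexes $\Fp[d_\mu]$ on these two spaces. Finally, $P_I(\Fl,\Fp)$ and $\Sph$ denote the categories of equivariant, respectively semisimple equivariant, perverse sheaves of \cite{CassGr}, and $*$ denotes convolution.

The following is \cite[Theorem 1.1]{CassCentral}, where it is assumed that $p>2$ and that $G_{\mathrm{der}}$ is almost simple.

\begin{thm}\label{main}
There is an exact functor $\cZ\colon\Sph\to P_I(\Fl,\Fp)$ with the following properties, for $\mu$ dominant, $A,A'\in\Sph$ and $F\in P_I(\Fl,\Fp)$.
\begin{enumerate}[{\normalfont (i)}]
\item $\cZ(\IC_\mu)\cong\cZ_{\cA(\mu)}$.
\item $R\pi_!\cZ(A)\cong A$.
\item $\cZ(A)*F$ belongs to $P_I(\Fl,\Fp)$.
\item $\cZ(A)*F\cong F*\cZ(A)$.
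\item $\cZ(A*A')\cong\cZ(A)*\cZ(A')$.
\end{enumerate}
The isomorphisms are canonical, and natural in $A$, $A'$ and $F$.
\end{thm}

We use Cass's functor: take an intermediate extension on a family $\cX\to\Aone$, and restrict it to the special fiber $\Fl$. The difficulty is to show that it remains an intermediate extension after convolution. We cut $\cX$ into slices transverse to the Schubert cells of $\Fl$, and call a complex \emph{null} if its compactly supported cohomology vanishes on each slice. By the Artin vanishing theorem of Bhatt--Blickle--Lyubeznik--Singh--Zhang \cite{BBLSZ}, our intermediate extension is null, and a null complex has no perverse constituent on $\Fl$. The K\"unneth formula shows that convolution preserves nullity. This gives (iii) and (iv) before anything is known about the stalks of $\cZ(\IC_\mu)$. Centrality then determines the stalks, which gives (i), (ii) and (v).

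The comparison of the two convolutions on $\cX$ is Gaitsgory's idea. The slices are a version in families of those of Kazhdan--Lusztig \cite{KL}, and we stratify a convolution as is done for weight functors in the geometric Satake equivalence \cite{MV}. Cass--P\'epin \cite{CP} and Cass--Xu \cite{CX} proved vanishing results for $\Fp$-cohomology of attractors by using resolutions, and convolutions of constant sheaves on Schubert varieties are computed in \cite{CX}. Centrality was used to control the support of $\ell$-adic nearby cycles in \cite{Zhu}, following Arkhipov--Bezrukavnikov \cite{AB}, and our use of Weyl chambers is close to the acute cones of Haines--Ng\^o \cite{HN}.

\begin{rmrk}
The results on singularities used in \cite{CassCentral} have since been extended and in part reproved, see \cite{FHLR, CL, HSY}. For example, He--Schremmer--Yu \cite{HSY} deduce Cohen--Macaulayness of local models, and hence the perversity of $\cZ_{\cA(\mu)}$, from a shelling of the admissible set. We use none of these results. In turn, our method does not recover the strong $F$-regularity which is a by-product of Cass's proof.
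\end{rmrk}

\section{Construction of the functor $\cZ$}

\subsection{Perverse $\Fp$-sheaves}
In this subsection schemes are separated and of finite type over $k$. From now on all functors are derived, $\Lambda=\Fp$, and $\Lambda_Y$ is the constant sheaf on a closed subset $Y$. The operations $f^*$, $f_!$ and $\otimes$ preserve $D^b_c(-,\Lambda)$, and satisfy base change and the K\"unneth formula \cite[Exp.~XVII]{SGA4}. The Artin--Schreier sequence gives $R\Gamma(\mathbb{P}^1,\Lambda)=\Lambda$, so
\begin{equation}\label{line}
R\Gamma_c(\Aone,\Lambda)=0,\qquad R\Gamma_c(\Gm,\Lambda)=\Lambda[-1].
\end{equation}

Gabber \cite{Gab} constructed the perverse $t$-structure on $D^b_c(-,\Lambda)$ and showed that perverse sheaves have finite length. A \emph{constituent} of a complex is a Jordan--H\"older factor of one of its perverse cohomology sheaves. For an open immersion $j$, the intermediate extension $j_{!*}$ is the unique perverse extension with no nonzero subobject or quotient supported on the boundary, and it preserves simplicity. A morphism between intermediate extensions is determined by its restriction. Shifted smooth pullback is $t$-exact and commutes with $j_{!*}$. These facts can be found in \cite[\S 2]{CassGr}. For $Y$ irreducible, $\IC_Y$ denotes the simple perverse sheaf which is $\Lambda[\dim Y]$ on a smooth dense open subset.

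The next result is the form taken by Artin vanishing for $\Fp$-coefficients. See also \cite{Bau}.

\begin{thm}[{\cite[Theorem 5.3]{BBLSZ}}]\label{artin}
If $f$ is an affine morphism, then $f_!$ is $t$-exact for the perverse $t$-structures.
\end{thm}

In particular, \emph{if $f$ is affine and $f_!K=0$, then $f_!Q=0$ for every constituent $Q$ of $K$.}

\begin{lem}\label{cone}
Let $S$ be an irreducible affine variety of positive dimension. Suppose that the multiplicative monoid $\Aone$ acts on $S$, and that $0\cdot S$ is a single point $o$. Then $R\Gamma_c(S,\IC_S)=0$.
\end{lem}

\begin{proof}
Let $a\colon\Aone\times S\to S$ be the action and put $K=a_!\Lambda$. By \eqref{line}, $R\Gamma_c(S,K)=R\Gamma_c(\Aone\times S,\Lambda)=0$. Over $S-o$ the map $a$ is isomorphic to the projection from $\Gm\times(S-o)$, so $K$ restricts to $\Lambda[-1]$ there. Hence $\IC_S$ is a constituent of $K$, and Theorem \ref{artin} applies.
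\end{proof}

\subsection{Local affine Schubert varieties}
The statement of Theorem \ref{main} presupposes the following description of the simple objects. It can also be obtained by our method, see Remark \ref{reprove}.

\begin{thm}[{\cite[Theorems 1.5 and 1.2]{CassGr}}]\label{simple}
Let $\mathcal{P}\subset L^+G$ be the preimage of a parabolic subgroup containing $B$. The simple $\mathcal{P}$-equivariant perverse sheaves on $LG/\mathcal{P}$ are the $\Lambda_Y[\dim Y]$, for $Y$ an orbit closure. Moreover, $\IC_\mu*\IC_{\mu'}\cong\IC_{\mu+\mu'}$.
\end{thm}

If $f$ is proper and the stalks of $f_*\Lambda$ have total dimension at most one, then the unit of adjunction identifies $f_*\Lambda$ with the constant sheaf on the image of $f$. We normalize the last isomorphism of Theorem \ref{simple} in this way.

Let $D_I(\Fl)$ be the equivariant derived category. Its objects are bounded constructible complexes on the quotient stack of a finite union of Schubert varieties by a jet quotient of $I$, and we take the direct limit over both choices. By smooth descent and the connectedness of $I$, its perverse objects form the full subcategory $P_I(\Fl,\Fp)$ of the perverse sheaves on $\Fl$, cf.\ \cite[\S 3]{CassGr}. Convolution is the pushforward of the twisted external product along $LG\times^I\Fl\to\Fl$. It involves only pullback, tensor product and proper pushforward, so it is defined and associative on $D_I(\Fl)$.

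Choose a representative $\dot w\in N_G(T)(k[t^{\pm1}])$ of each $w\in\tW$. We write $\Fl_w^\circ$ for the Schubert cell, $\Lambda_w=\Lambda_{\Fl_w}$, and $E_w$ for the stalk of a complex $E$ at $\dot w$. The letter $s$ denotes a simple affine reflection, $\tau$ an element of length zero, and $w_0$ the longest element of $W$.

\begin{lem}\label{stalk}
Let $u,w\in\tW$ and $E\in D_I(\Fl)$.
\begin{enumerate}[{\normalfont (a)}]
\item We have $\Lambda_u*\Lambda_w\cong\Lambda_z$, where $\ell(z)\leq\ell(u)+\ell(w)$ and $uw'\leq z$ for all $w'\leq w$.
\item If $\ell(uw)=\ell(u)+\ell(w)$, then $\Lambda_u*\Lambda_w\cong\Lambda_{uw}$ and $(E*\Lambda_w)_{uw}\cong E_u$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(E*\Lambda_s)_v=R\Gamma(\dot v\Fl_s,E)$. The projective line $\dot v\Fl_s$ consists of a point in the cell of $\min(v,vs)$ and an affine line in the cell of $\max(v,vs)$. The cohomology sheaves of $E$ are constant on cells, so \eqref{line} gives the first of the formulas
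$$(E*\Lambda_s)_v\cong E_{\min(v,vs)},\qquad (E*\Lambda_\tau)_v\cong E_{v\tau^{-1}}.$$
The second is clear. Thus $\Lambda_u*\Lambda_s$ is the constant sheaf on the image of the convolution map. This image is a Schubert variety, equal to $\Fl_{us}$ if $us>u$. Hence $\Lambda_w\cong\Lambda_\tau*\Lambda_{s_1}*\cdots*\Lambda_{s_n}$ for a reduced expression $w=\tau s_1\cdots s_n$. Induction on $n$ now gives (b), and shows that $\Lambda_u*\Lambda_w$ is some $\Lambda_z$. The conditions on $z$ hold because $\Fl_z$ is the image of the twisted product of $\Fl_u$ and $\Fl_w$.
\end{proof}

We will read off all the stalks of $E$ from Lemma \ref{stalk} (b), using the following elements $w$. Let $\tW$ act on $X_*(T)\otimes\mathbb{R}$, with $t_\nu$ translating by $\nu$. Let $\fa$ be the base alcove, so that $0\in\overline{\fa}$ and $\ell(w)$ counts the affine root hyperplanes separating $\fa$ from $w\fa$. For a cocharacter $\lambda$ in an open Weyl chamber $\fC$, put
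$$x_\lambda=t_\lambda\sigma,\qquad\text{where }\sigma\in W\text{ and }\sigma\fa\subset\fC.$$
Then $t_\nu x_\lambda=x_{\lambda+\nu}$ for $\nu\in\overline{\fC}$. Let $\mu_\fC$ be the element of $W\mu$ lying in $\overline{\fC}$.

\begin{lem}\label{alcove}
The element $x_\lambda$ is the longest in $x_\lambda W$. If $u^{-1}\fa\subset-\fC$, or if $u=t_\nu$ with $\nu\in\overline{\fC}$, then $\ell(ux_\lambda)=\ell(u)+\ell(x_\lambda)$.
\end{lem}

\begin{proof}
For a root $\alpha$ which is positive on $\fC$ we have
$$-1<\alpha(\fa)<1\leq\alpha(\lambda)<\alpha(x_\lambda\fa).$$
So every root hyperplane through $\lambda$ separates $\fa$ from $x_\lambda\fa$, which is the first claim. If $\{\alpha=n\}$ separates $\fa$ from $x_\lambda\fa$, then $\alpha(\fa)<n$ and $n\geq0$. Either hypothesis on $u$ then gives $\alpha(u^{-1}\fa)<n$. Thus no hyperplane separates $\fa$ from both $u^{-1}\fa$ and $x_\lambda\fa$, so the lengths add.
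\end{proof}

\begin{prop}\label{recognize}
Let $\mu$ be dominant, and suppose that $E\in D_I(\Fl)$ satisfies
\begin{equation}\label{translate}
E*\Lambda_{x_\lambda}\cong\Lambda_{x_{\lambda+\mu_\fC}}\qquad\text{for all }\fC\text{ and all }\lambda\in X_*(T)\cap\fC.
\end{equation}
Suppose also that $E$ vanishes outside a closed $I$-stable subset $Y$, and that $\phi\colon\Lambda_Y\to E$ is a morphism of underlying complexes which is nonzero at every point of $Y$. Then $Y=\cA(\mu)$ and $\phi$ is an isomorphism.
\end{prop}

\begin{proof}
Let $u$ and $\fC$ satisfy one of the hypotheses of Lemma \ref{alcove}. Choose $\lambda\in X_*(T)\cap\fC$ and put $\nu=\mu_\fC$. The right side of \eqref{translate} is $\Lambda_{t_\nu}*\Lambda_{x_\lambda}$. Taking stalks at $ux_\lambda$ and applying Lemma \ref{stalk} (b) to both sides, we get
$$E_u\cong(\Lambda_{t_\nu})_u.$$
Every $u$ satisfies $u^{-1}\fa\subset-\fC$ for some $\fC$. Hence each stalk of $E$ is $\Lambda$ or $0$, so $\phi$ is an isomorphism, and moreover $Y\subset\cA(\mu)$. The choice $u=t_\nu$ shows that $\dot t_\nu\in Y$ for every $\nu\in W\mu$, so $Y\supset\cA(\mu)$.
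\end{proof}

\subsection{The definition of $\cZ$}
Let $C=\Aone$ and $C^\circ=C-0$. For a $k$-algebra $R$ and $c\in C(R)$, let $\mathcal{O}_c$ be the $t(t-c)$-adic completion of $R[t]$. Define groups $\cL\supset\cL^+$ over $C$ whose $R$-points over $c$ are
$$G\big(\mathcal{O}_c[t^{-1},(t-c)^{-1}]\big)\supset\{g\in G(\mathcal{O}_c) : g(0)\in B(R)\}.$$
The Beilinson--Drinfeld Grassmannian $\cX=\cL/\cL^+$ is ind-proper over $C$, see \cite{Gai} or \cite[\S 6.2]{Zhu}. It classifies a point $c$, a $G$-torsor on $\Aone_R$ with a $B$-reduction at $t=0$, and a trivialization $\beta$ of the $G$-torsor away from $t(t-c)=0$. It is the union of
$$j\colon\Gr\times\Fl\times C^\circ\hookrightarrow\cX\qquad\text{and}\qquad i\colon\Fl\hookrightarrow\cX,$$
which lie over $C^\circ$ and $0$. There $\cL^+$ is $L^+G\times I\times C^\circ$ and $I$, respectively.

We define $D_{\cL^+}(\cX)$ in the same way as $D_I(\Fl)$, with the convolution given by $m\colon\cL\times^{\cL^+}\cX\to\cX$ (products over $C$). By base change, this restricts over $0$ to the convolution on $\Fl$, and over $C^\circ$ to the product of the convolutions on $\Gr$ and $\Fl$. The locus where $\beta$ extends to the complement of $t=0$ is a closed copy of $\Fl\times C$, on which $\cL^+$ acts through $I$. So each $F\in D_I(\Fl)$ gives an object $F_C=F\boxtimes\Lambda_C$ of $D_{\cL^+}(\cX)$, with $i^*F_C=F$.

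For $A\in\Sph$ we set
$$P(A)=j_{!*}(A\boxtimes\Lambda_e\boxtimes\Lambda_{C^\circ}[1]),\qquad \cZ(A)=i^*P(A)[-1].$$
Since $j_{!*}$ commutes with smooth pullback, $P(A)$ is $\cL^+$-equivariant, and so $\cZ(A)\in D_I(\Fl)$. We write $P_\mu=P(\IC_\mu)$. Then $P_\mu=\IC_{M_\mu}$, where $M_\mu$ is the closure of $\Gr_{\leq\mu}\times\{e\}\times C^\circ$, an irreducible $\cL^+$-stable variety of dimension $d_\mu+1$.

\section{Proofs}

\subsection{Slices in the Beilinson--Drinfeld Grassmannian}
Let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$. Let $J\subset\cL$ be the ind-affine group over $C$ whose $R$-points over $c$ are
$$\{g\in G(R[t^{-1},(t-c)^{-1}]) : g(\infty)\in U^-(R)\}.$$
Elements of $G(k[t^{\pm1}])$ give sections of $\cL$ and of $\cX$ over $C$. For an affine root $a$ let $U_a$ be its root group, with $a>0$ meaning $U_a\subset I$. For $v\in\tW$ put
$$N_v=\prod_{a>0,\ v^{-1}a<0}U_a,\qquad J_v=J\cap\dot vJ\dot v^{-1},\qquad S^v=J\dot v\subset\cX.$$
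The group $N_v$ acts on $\cX$ through $\cL^+$, and it acts simply transitively on $\Fl_v^\circ$. We call $S^v$ the \emph{slice} at $v$. Its fiber $S^v_0$ over $0$ is the opposite Schubert cell. The next lemma says that the usual properties of opposite cells persist over $C$.

\begin{lem}\label{slices}\leavevmode
\begin{enumerate}[{\normalfont (a)}]
\item We have $S^v=J_v\dot v$, and $(n,g)\mapsto ng\dot v$ is an open immersion $N_v\times J_v\to\cX$ with image $\dot vS^e$. The slices partition $\cX$, and $S^v\cap(\Fl\times C)=S^v_0\times C$ as sets.
\item We have $\dot\tau S^v=S^{\tau v}$. If $s$ is the reflection in the simple affine root $a$ and $sv<v$, then $\dot sS^{sv}=U_aS^v$, and $\dot s$ preserves $S^{sv}\cup S^v$. Each union $\bigcup_{u\leq v}S^u$ is open.
\item There is an action of $\Gm$ on $\cX$ preserving every $M_\mu$, $i(\Fl_w)$ and $S^v$. On $S^v$ it extends to an action of $\Aone$ with $0\cdot S^v=\{i(\dot v)\}$. In particular, $S^v_0$ meets $\Fl_w$ only if $v\leq w$.
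\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Bun$ be the stack of $G$-torsors on $\mathbb{P}^1$ with a $B$-reduction at $0$ and a $U^-$-reduction at $\infty$. Gluing to the trivial torsor by $\beta$ gives a map $\cX\to\Bun$, whose restriction to $\Fl\times C$ factors through $\Fl$. Two points over the same $c$ have isomorphic images exactly when they differ by an element of $J$. By the Birkhoff decomposition, the images of the $\dot v$ represent each isomorphism class in $\Bun(k)$ exactly once. This proves the last sentence of (a).

The locus in $\Bun$ where the $G$-torsor is trivial is open, since $H^1(\mathbb{P}^1,\mathcal{O})=0$. It is the stack $U^-\backslash G/B$, in which the big cell is an open point without automorphisms. The preimage of this point is $S^e$. Hence $S^e$ is open and $J\to S^e$ is an isomorphism.

Next, let $\hat J(R)=\{g\in G(R[\![t^{-1}]\!]) : g(\infty)\in U^-(R)\}$ be the pro-unipotent Iwahori group at $\infty$. The description of Schubert cells by root groups gives a unique factorization $\dot v\hat J\dot v^{-1}=N_v\cdot(\hat J\cap\dot v\hat J\dot v^{-1})$, cf.\ \cite[\S 3]{dCHL}. Intersect it with $G(R[t^{\pm1},(t-c)^{-1}])$, which contains $\dot v$ and $N_v(R)$. We obtain the first of the unique factorizations
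\begin{equation}\label{factor}
\dot vJ\dot v^{-1}=N_v\cdot J_v,\qquad J=J_v\cdot\dot vN_{v^{-1}}\dot v^{-1}.
\end{equation}
The second follows from the first for $v^{-1}$, by conjugating and inverting. The first gives the open immersion. The second gives $S^v=J_v\dot v$, and shows that $J_v$ is closed in $J$.

(b) By \eqref{factor}, $\dot\tau$ normalizes $J$, and $J=J_sU_{-a}=U_{-a}J_s$. Also $\dot s$ normalizes $J_s$. Put $u=sv<v$. In $\cX$, the group $U_a$ fixes $\dot u$ and $U_{-a}$ fixes $\dot v$. Therefore $S^v=J_s\dot v$ and $\dot sS^u=\dot sU_{-a}J_s\dot u=U_aS^v$. Moreover
$$S^u\cup S^v=J_s\cdot(U_{-a}\dot u\cup\{\dot v\}).$$
The set in parentheses is the orbit of $\dot u$ under the group generated by $T$ and $U_{\pm a}$, so $S^u\cup S^v$ is stable under $\dot s$. Induction on length now gives $\dot vS^e\subset\bigcup_{u\leq v}S^u$ for all $v$. Hence $\bigcup_{u\leq v}S^u=\bigcup_{u\leq v}\dot uS^e$ is open.

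(c) Let $\chi$ be a regular antidominant cocharacter. Fix a faithful representation of $G$ and an integer $r$ larger than all differences of weights of $\chi$ in it. Let $z\in\Gm$ act on $\cL$ by
$$z\cdot(c,g(t))=\big(z^rc,\ \chi(z)\,g(z^{-r}t)\,\chi(z)^{-1}\big).$$
This preserves $\cL^+$, $J$ and each coset $\dot vT$, so it induces an action on $\cX$ preserving the listed subspaces. The substitution sends $t^{-1}$ to $z^rt^{-1}$, and $(t-c)^{-1}$ to $z^r(t-z^rc)^{-1}$. Thus for $g\in J$ the matrix $g(z^{-r}t)$ is regular at $z=0$, and congruent to $g(\infty)\in U^-$ modulo $z^r$. By the choice of $\chi$ and $r$, the action on $J$ extends to $z=0$ with value $(0,1)$. Now restrict to $J_v\cong S^v$.
\end{proof}

By (a) and (b), a closed subscheme of finite type of $\cX$ meets finitely many slices, and it has a filtration by open subsets whose successive differences are its intersections with the slices. So we may compute $R\Gamma_c$ slice by slice.

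\subsection{Null complexes}

\begin{defn}
A complex $K\in D_{\cL^+}(\cX)$ is \emph{null} if $R\Gamma_c(S^v,K)=0$ for all $v\in\tW$.
\end{defn}

By equivariance, a null complex also satisfies
\begin{equation}\label{nS}
R\Gamma_c(nS^v,K)=0\qquad\text{for all }n\in N_v(k).
\end{equation}

\begin{prop}\label{Pnull}
The perverse sheaf $P_\mu$ is null.
\end{prop}

\begin{proof}
Suppose that the affine scheme $S=M_\mu\cap S^v$ is nonempty. By Lemma \ref{slices} (a), $N_v\times S$ is open in $M_\mu$. Hence $S$ is irreducible and dominates $C$, and $P_\mu$ restricts on $S$ to a shift of $\IC_S$. Lemma \ref{slices} (c) allows us to apply Lemma \ref{cone}.
\end{proof}

\begin{prop}\label{clean}
If $K$ is null and $j^*K$ is perverse, then $K=j_{!*}j^*K$, and $i^*K[-1]$ is perverse.
\end{prop}

\begin{proof}
We claim that no constituent $Q$ of $K$ is supported on the special fiber. For each $v$ consider the projection $q\colon\dot vS^e\cong N_v\times S^v\to N_v$. It is affine on the closure of the support of $K$, and $q_!K=0$ by \eqref{nS}. Theorem \ref{artin} gives $q_!Q=0$, that is, $R\Gamma_c(nS^v,Q)=0$ for all $n\in N_v(k)$.

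If $Q$ were supported on $\Fl$, we could take $v$ maximal such that $Q$ is nonzero on $\Fl_v^\circ$. By Lemma \ref{slices}, $nS^v$ meets $\Fl_w^\circ$ only if $w\geq v$, and it meets $\Fl_v^\circ=N_v\dot v$ only in $n\dot v$. So $R\Gamma_c(nS^v,Q)$ would be the stalk of $Q$ at $n\dot v$, which is nonzero for some $n$. This proves the claim.

It follows that $K$ is perverse and equals $j_{!*}j^*K$. As $j$ is affine, $j_!j^*K$ is perverse, and the claim shows that $j_!j^*K\to K$ is surjective. Its kernel is $i_*i^*K[-1]$.
\end{proof}

\begin{prop}\label{convnull}
If $K$ is null and $F\in P_I(\Fl,\Fp)$, then $K*F_C$ and $F_C*K$ are null.
\end{prop}

\begin{proof}
Let $K_1,K_2\in D_{\cL^+}(\cX)$, and decompose $\cL\times^{\cL^+}\cX$ according to the slice $S^u$ containing the first factor. Over $S^u$ the torsor $\cL\to\cX$ has the section $J_u\dot u$. So this piece is $S^u\times_C\cX$, the twisted product on it is $K_1\boxtimes_CK_2$, and $m(g\dot u,x)=g\dot ux$. Since $S^v$ is $J$-stable, $g\dot ux\in S^v$ if and only if $x\in\dot u^{-1}S^v$. Therefore $R\Gamma_c(S^v,K_1*K_2)$ is a finite iterated extension of the complexes
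$$R\Gamma_c(S^u\times_C\dot u^{-1}S^v,\ K_1\boxtimes_CK_2).$$
By Lemma \ref{slices} (a) and the K\"unneth formula, these are
\begin{align}
R\Gamma_c(S^u,K)&\otimes R\Gamma_c(\dot u^{-1}S^v_0,F)&&\text{for }K*F_C,\label{right}\\
R\Gamma_c(S^u_0,F)&\otimes R\Gamma_c(\dot u^{-1}S^v,K)&&\text{for }F_C*K.\label{left}
\end{align}
The complexes \eqref{right} vanish, so $K*F_C$ is null.

Null complexes are stable under shifts and extensions. So by Theorem \ref{simple} and Lemma \ref{stalk} (b), it suffices to treat $F_C*K$ for all null $K$ when $F=\Lambda_\tau$ or $F=\Lambda_s$. By Lemma \ref{slices} (c), only $u=\tau$, respectively $u\in\{e,s\}$, can contribute to \eqref{left}. Since $\dot\tau$ permutes the slices, it remains to show that $K$ has no compactly supported cohomology on the $\dot s$-translate of any slice.

Let $sv<v$. By Lemma \ref{slices} (b) we have an open and closed piece
$$S^{sv}\sqcup S^v=\dot sS^{sv}\sqcup\dot sS^v$$
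on each side of this equality, and $R\Gamma_c(-,K)$ vanishes on the union. It vanishes on $\dot sS^{sv}=U_aS^v$ by \eqref{nS}, because $U_a\subset N_v$ and this set maps to $U_a$ with fibers $nS^v$. Hence it vanishes on $\dot sS^v$ too.
\end{proof}

\subsection{Proofs of main results}
As $\Hom(\IC_\mu,\IC_\mu)=\Lambda$, every $A\in\Sph$ is canonically the sum of the $\Hom(\IC_\mu,A)\otimes\IC_\mu$. So an isomorphism of additive functors on this category is the same as a choice of an isomorphism on each $\IC_\mu$. We may therefore assume that $A=\IC_\mu$ and $A'=\IC_{\mu'}$.

\begin{proof}[Proof of Theorem \ref{main} (iii) and (iv)]
The complexes $P_\mu*F_C$ and $F_C*P_\mu$ are null by Propositions \ref{Pnull} and \ref{convnull}. Over $C^\circ$ both are canonically $\IC_\mu\boxtimes F\boxtimes\Lambda_{C^\circ}[1]$. This complex is perverse: for simple $F$ apply Theorem \ref{simple} to $G\times B\subset G\times G$, and then take extensions. Proposition \ref{clean} now gives canonical isomorphisms
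\begin{equation}\label{central}
P_\mu*F_C\cong j_{!*}(\IC_\mu\boxtimes F\boxtimes\Lambda_{C^\circ}[1])\cong F_C*P_\mu,
\end{equation}
natural in $F$. Applying $i^*[-1]$ gives (iv), and the last assertion of Proposition \ref{clean} gives (iii). The case $F=\Lambda_e$ shows that $\cZ$ takes values in $P_I(\Fl,\Fp)$. It is exact, being an additive functor on a semisimple category.
\end{proof}

Put $E^\mu=\cZ(\IC_\mu)[-d_\mu]$. Let $n_\mu$ be the longest element of $Wt_\mu W$, so that $\Fl_{n_\mu}=\pi^{-1}(\Gr_{\leq\mu})$ and $\ell(n_\mu)=d_\mu+\ell(w_0)$.

\begin{lem}\label{Emu}
We have $E^\mu*\Lambda_{w_0}\cong\Lambda_{n_\mu}$, and $E^\mu$ satisfies \eqref{translate}.
\end{lem}

\begin{proof}
Let $Y\subset\cX$ be the closed locus where $\beta$ extends to a trivialization of the $G$-torsor away from $t=c$, with relative position at most $\mu$ at $c$. Forgetting the $B$-reduction makes $Y$ a $G/B$-bundle over $\Gr_{\leq\mu}\times C$. By smooth pullback, $\IC_Y=\Lambda_Y[\dim Y]$. Now $Y$ is $\Gr_{\leq\mu}\times\Fl_{w_0}\times C^\circ$ over $C^\circ$, and it is $\Fl_{n_\mu}$ over $0$. So for $F=\Lambda_{w_0}[\ell(w_0)]$ the middle term of \eqref{central} is $\IC_Y$, and restricting to $0$ gives the first claim.

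By Lemma \ref{alcove} we can write $x_\lambda=yw_0$ with $\ell(x_\lambda)=\ell(y)+\ell(w_0)$. Part (iv) of Theorem \ref{main} and Lemma \ref{stalk} give
$$E^\mu*\Lambda_{x_\lambda}\cong E^\mu*\Lambda_y*\Lambda_{w_0}\cong\Lambda_y*E^\mu*\Lambda_{w_0}\cong\Lambda_y*\Lambda_{n_\mu}\cong\Lambda_z,$$
where $\ell(z)\leq\ell(x_\lambda)+d_\mu$ and $z$ is an upper bound for $yWt_\mu W$. This set contains $x_{\lambda+\mu_\fC}=y\,(y^{-1}t_{\mu_\fC}y)\,w_0$, which has length $\ell(x_\lambda)+d_\mu$ by Lemma \ref{alcove}. Hence $z=x_{\lambda+\mu_\fC}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (ii) and (v)]
Write $d=d_\mu$ and $M=M_\mu$, and let $M_0$ be the special fiber of $M$. Over $C^\circ$ we have $P_\mu=\Lambda_M[d+1]$, so there is a triangle
$$\Lambda_{M_0}[d]\to j_!j^*P_\mu\to\Lambda_M[d+1].$$
Since $\dim M_0\leq d$, the first term lies in perverse degrees $\leq0$. As $P_\mu$ has no nonzero subobject supported on $M_0$, we get $\Hom(\Lambda_{M_0}[n],P_\mu)=0$ for $n\geq d$. Thus $j_!j^*P_\mu\to P_\mu$ factors uniquely through a map $\Lambda_M[d+1]\to P_\mu$. This map defines a section of the ordinary cohomology sheaf $\mathcal{H}^{-d-1}(P_\mu)$. The support of a section is closed, and here it contains the dense set $M-M_0$. So the restriction $\phi\colon\Lambda_{M_0}\to E^\mu$ is nonzero at every point of $M_0$. By Lemma \ref{Emu} and Proposition \ref{recognize}, $M_0=\cA(\mu)$ as sets and $\phi$ is an isomorphism. This proves (i).

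By base change and Lemma \ref{Emu},
$$\pi^*\pi_!\Lambda_{\cA(\mu)}\cong E^\mu*\Lambda_{w_0}\cong\pi^*\Lambda_{\Gr_{\leq\mu}}.$$
So the stalks of $\pi_!\Lambda_{\cA(\mu)}$ are $\Lambda$ on $\Gr_{\leq\mu}$ and zero elsewhere. Hence the unit $\Lambda_{\Gr_{\leq\mu}}\to\pi_!\Lambda_{\cA(\mu)}$ is an isomorphism, which proves (ii).

Finally, $E=\Lambda_{\cA(\mu)}*\Lambda_{\cA(\mu')}$ is a proper pushforward of a constant sheaf. If $Y$ is the image of the convolution map, the unit $\Lambda_Y\to E$ is nonzero at every point of $Y$. Since $(\mu+\mu')_\fC=\mu_\fC+\mu'_\fC$, two applications of Lemma \ref{Emu} show that $E$ satisfies \eqref{translate} for $\mu+\mu'$. By Proposition \ref{recognize}, the unit is an isomorphism $\Lambda_{\cA(\mu+\mu')}\cong E$. Shifting by $d_{\mu+\mu'}=d_\mu+d_{\mu'}$ and using $\IC_\mu*\IC_{\mu'}\cong\IC_{\mu+\mu'}$, we obtain (v).
\end{proof}

\begin{rmrk}\label{reprove}
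In \cite{CassGr}, results on singularities enter Theorem \ref{simple} in showing that the $\IC$ sheaves are constant and in computing their convolution. Both points follow from the arguments above, without circularity. We first claim that $R\Gamma_c(S_0^v,\Lambda_w)$ is $\Lambda$ for $v=w$ and zero otherwise. This is clear if $\ell(w)=0$. If it holds for $w$ and $ws>w$, then the computation leading to \eqref{right}, carried out over $0$, gives
$$R\Gamma_c(S_0^v,\Lambda_{ws})\cong R\Gamma_c(S_0^v\cap\dot w\Fl_s,\Lambda).$$
The intersection is an affine line for $v=w$, a point for $v=ws$, and empty otherwise, so the claim follows. The first two paragraphs of the proof of Proposition \ref{clean} now show that $\Lambda_w$ has no constituent supported on $\Fl_w-\Fl_w^\circ$. Hence $\Lambda_w[\ell(w)]=\IC_{\Fl_w}$. The case of $LG/\mathcal{P}$ follows by pulling back to $\Fl$. Lastly, since $R\Gamma(G/B,\Lambda)=\Lambda$, the complex $\pi^*(\IC_\mu*\IC_{\mu'})$ is a shift of $\Lambda_{n_\mu}*\Lambda_{n_{\mu'}}$. By Lemma \ref{stalk} (a), $\IC_\mu*\IC_{\mu'}$ is therefore the shifted constant sheaf on the image $\Gr_{\leq\mu+\mu'}$ of the convolution map.
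\end{rmrk}

\end{document}
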